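\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\z}{\zeta}
\newcommand{\e}{\epsilon}
\newcommand{\LL}{\mathcal L_2}
\newcommand{\err}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\title[The horizontal distribution of the zeros of $\zeta'(s)$]
{A short proof of Lester's theorem on the zeros of the derivative of the
Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lester proved that $\z'(s)$ has asymptotically $T/(2\pi(\s-1/2))$ zeros with
$\Re(s)>\s$ and $0<\Im(s)\le T$, provided that
$(\log T)^{-1/3+\e}\le 2\s-1\le(\log\log T)^{-2}$. We give a short proof of
this, and of the underlying formula for the mean of $\log|\z'/\z|$, using only
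classical facts about $\z(s)$. The main observation is that a very small value
of $\z'/\z$ usually forces many derivatives of a Dirichlet polynomial to be
small at once, and this is rare. The same proof improves the error terms and
replaces the exponent $-1/3$ by $-1$.
\end{abstract}

\maketitle

\section{Introduction}

We write $s=\s+it$, and we denote the non-real zeros of the Riemann
zeta-function $\z(s)$ by $\rho=\beta+i\g$ and those of $\z'(s)$ by
$\rho'=\beta'+i\g'$. Zeros are counted with multiplicity, and $T$ is always
large.

Interest in the numbers $\beta'$ goes back to Speiser~\cite{Sp}, by whose work
the Riemann hypothesis holds exactly when none of them lies in $(0,1/2)$.
Levinson and Montgomery~\cite{LM} gave a quantitative form of this
equivalence. To the right of the critical line, on the other hand, $\z'(s)$ has
many zeros, and one would like to know the size of
\[
N'(\s,T)=\sum_{\substack{0<\g'\le T\\ \beta'>\s}}1 .
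\]
Guo~\cite{Guo} expressed it asymptotically through the limiting distribution
of $\z'/\z$, for $1/2+2(\log T)^{-1/600}<\s<2$. Mezzadri~\cite{Me} studied the
corresponding question for characteristic polynomials of random unitary
matrices. His work predicts that
\begin{equation}\label{prediction}
N'(\s,T)\sim\frac{T}{2\pi(\s-\frac12)}
\qquad\text{when }\s\to\tfrac12\text{ and }(2\s-1)\log T\to\infty .
\end{equation}

Lester~\cite{Le} proved \eqref{prediction} unconditionally for
\[
(\log\log T)^2(\log T)^{-1/3}\le 2\s-1\le(\log\log T)^{-2}
\]
by evaluating the mean of $\log|\z'/\z(\s+it)|$. His proof rests on a separate
paper~\cite{Le2}, which uses Beurling--Selberg functions for a disk to obtain a
quantitative central limit theorem for $\z'/\z$. It must then control the
singularity of the logarithm. For this he factors $\z'/\z$ in large disks that
almost touch the critical line, counts the zeros near their boundaries, and
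applies a covering argument. These steps lose powers of $2\s-1$ and are
responsible for the exponent $1/3$. In related problems, Lamzouri, Lester and
Radziwi\l\l~\cite{LLR} and Lamzouri and Lee~\cite{LL} control the singularity
by high moments of the logarithm. Near the critical line this also loses powers
of $2\s-1$.

Here we give a proof that needs neither the results of \cite{Le2} nor any such
analysis of the singularity. We replace the latter by one application of
Cauchy's estimate, which shows that very small values of $\z'/\z$ are rare
enough for the trivial bound on the logarithm to suffice. No distribution
function has to be estimated, so Beurling--Selberg functions are not needed
either. As a by-product we obtain \eqref{prediction} down to
$2\s-1=(\log T)^{-1+\e}$. We do not treat the case in which $(2\s-1)\log T$
grows more slowly than every power of $\log T$.

\section{Main results}

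Throughout, $0<\e<1$ is fixed, implied constants may depend on $\e$, and
\[
L=\log T,\qquad \LL=\log\log T,\qquad a=2\s-1,\qquad \psi=aL,
\]
\[
\err=\LL\,a^2+\LL^5/\psi .
\]
Euler's constant is denoted by $\g_0$.

\begin{theorem}\label{mean}
Uniformly for $L^{-1+\e}\le 2\s-1\le 1/\LL$,
\[
\int_0^T\log\bigg|\frac{\z'}{\z}(\s+it)\bigg|\,dt
=T\log\frac1{2\s-1}-\frac{\g_0}2\,T+O(T\err).
\]
\end{theorem}

Littlewood's lemma turns this into a weighted count of zeros.

\begin{theorem}\label{weighted}
Uniformly for $L^{-1+\e}\le 2\s-1\le 1/\LL$,
\[
2\pi\sum_{\substack{0<\g'\le T\\ \beta'>\s}}(\beta'-\s)
=T\log\frac1{2\s-1}+\Big(\log\frac{2^\s}{\log2}-\frac{\g_0}2\Big)T+O(T\err).
\]
\end{theorem}

The weight can then be removed by taking differences in $\s$.

\begin{theorem}\label{count}
Uniformly for $L^{-1+\e}\le 2\s-1\le 1/(2\LL)$,
\[
N'(\s,T)=\frac{T}{2\pi(\s-\frac12)}\Big(1+O\big(\sqrt{\err}\,\big)\Big).
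\]
\end{theorem}

Theorems 1--3 of \cite{Le} are the same three formulas, in ranges contained in
$\LL L^{-1/3}\le a\le 1/(10\LL)$, with $\err$ replaced by
\[
\max\big(\LL^2a^2,\ \LL^3L^{3/2}\psi^{-9/4}\big).
\]
Since $\psi\le L$, the second entry is at least $\LL^3L^{1/4}/\psi$, so this
maximum is $\gg\err$. The case $\e=2/3$ therefore contains all three of
Lester's theorems, with their error terms.

\section{The Proof of Theorem \ref{mean}}

\subsection{The approach to the proof}

Put $f=-\z'/\z$. Write $\av{g}=\frac1T\int_0^Tg(t)\,dt$, and call a subset of
$[0,T]$ \emph{negligible} if its measure is $O(T/L^3)$. Fix
$k=\lceil4/\e\rceil$, and define $x$ by
\[
x^{a/2}=L^{5k+12}.
\]
Then $\log x\asymp L\LL/\psi$, and $L^2\le x\le T^{o(1)}$. Let
\[
P(z)=\sum_{n\le x^2}\frac{\Lambda_x(n)}{n^z},\qquad
\Lambda_x(n)=\Lambda(n)\min\Big(1,\frac{\log^+(x^2/n)}{\log x}\Big),
\]
and let $Z=Z(t)\in\C^k$ be the vector with coordinates
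\[
Z_j=(-1)^ja^{j+1}P^{(j)}(s)
=a\sum_{n\le x^2}\frac{\Lambda_x(n)(a\log n)^j}{n^{\s+it}}
\qquad(0\le j<k).
\]

Lemma \ref{discard} shows that negligible sets may be ignored. Outside such a
set, $f$ is very close to $P$ on a tiny disk about $s$, and is $O(|f(s)|)$
there (Lemma \ref{disk}). So if $f(s)$ is smaller than a large negative power
of $L$, then all $k$ coordinates of $Z$ are small. Each small coordinate costs
a factor of about $1/\psi$ in measure (Lemmas \ref{cf} and \ref{laplace}), and
$k$ has been chosen so that $\psi^{-k}\le L^{-4}$. Thus $|f(s)|$ lies between
two fixed powers of $L$ outside a negligible set (Lemma \ref{key}). The mean of
its logarithm can then be read off from $\av{e^{-u|Z_0|^2}}$.

Transferring small values from a function to its derivatives is a familiar
device in Nevanlinna theory, where it takes the form
$m(r,1/f)\le m(r,1/f^{(j)})+m(r,f^{(j)}/f)$; see \cite{Ha}. Our contribution is
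to combine it with the joint distribution of the derivatives. The supporting
lemmas use standard methods. Lemma \ref{discard} is a variant of the crude
mean-square bound in \cite{Le}. The approximation of $f$ by $P$ is Selberg's
method~\cite{Se}. Lemma \ref{cf} compares moments with those of a sum of
independent random variables, and obtains decay from the larger primes alone,
as is done for a single coordinate in \cite{Le2}.

\subsection{Preliminary Lemmas}

We first list the classical facts that we use. The function
\[
F(z)=\frac{2^zf(z)}{\log 2}
=1+\sum_{n\ge3}\frac{\Lambda(n)}{\log2}\Big(\frac2n\Big)^z
\]
has $F(4)=1.46\ldots$, and therefore
\begin{equation}\label{right}
|F(z)-1|\le\tfrac12(2/3)^{\Re z-4}\qquad(\Re z\ge4).
\end{equation}
Let $g$ be $\z$ or $\z'$, and let $20\le t\le T$. Then $|g(4+it)|\asymp1$ by
\eqref{right}, and $g(z)\ll T^{O(1)}$ for $|z-4-it|\le16$. Jensen's formula and
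Landau's lemma \cite[\S3.9, Lemma $\alpha$]{T} give the usual partial fraction
expansion
\begin{equation}\label{partial}
\frac{g'}{g}(z)=\sum_{\omega}\frac1{z-\omega}+O(L)\qquad(|z-4-it|\le4),
\end{equation}
where $\omega$ runs over the $O(L)$ zeros of $g$ with $|\omega-4-it|\le8$.
Subtracting the two cases gives an expansion of $f'/f=\z''/\z'-\z'/\z$.

We also need Selberg's identity \cite[Theorem 14.20]{T}, which is
unconditional:
\begin{equation}\label{selberg}
f(z)=P(z)+\frac1{\log x}\sum_{\omega}\pm
\frac{x^{2(\omega-z)}-x^{\omega-z}}{(\omega-z)^2}.
\end{equation}
Here $\omega$ runs over all zeros of $\z$, trivial or not, with the sign $+$,
and over the pole with the sign $-$. Selberg's density theorem
\cite[Theorem 9.19(C)]{T} states that, uniformly for $1/2\le\alpha\le1$,
\begin{equation}\label{density}
N(\alpha,T)=\#\{\rho:\beta>\alpha,\ 0<\g\le T\}\ll T^{1-(\alpha-1/2)/4}L .
\end{equation}

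Finally, let $\Gamma$ be the set of ordinates in $(0,T+1]$ of zeros of $\z$ or
$\z'$. It has $O(TL)$ elements, by \cite[Theorem 9.4]{T} and \cite{Be}. Put
$d(t)=\min(1,\operatorname{dist}(t,\Gamma))$.

\begin{lemma}\label{discard}
If $S$ is negligible, then $\int_S\big|\log|f(\s+it)|\big|\,dt\ll T/L$.
\end{lemma}

\begin{proof}
The range $t\le20$ contributes $O(1)$, since $f$ is meromorphic. For $t\ge20$,
integrate the expansion of $f'/f$ from $4+it$ to $s$. Both $|s-\omega|$ and
$|4+it-\omega|$ lie between $d(t)$ and $12$, so
\[
\big|\log|f(s)|\big|\ll L\log\frac2{d(t)}
\ll L\LL+L\sum_{\tau\in\Gamma}\log^+\frac{L^{-4}}{|t-\tau|}.
\]
Each term of the sum has integral $2L^{-4}$ over $\mathbb R$. The integral over
$S$ is therefore $\ll T\LL/L^2$.
\end{proof}

\begin{lemma}\label{disk}
For $t$ outside a negligible set, and all $z$ with $|z-s|\le L^{-5}$,
\[
f(z)\ll|f(s)|\ll L^5\qquad\text{and}\qquad f(z)=P(z)+O(L^{-5k}).
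\]
\end{lemma}

\begin{proof}
We may assume that $t\ge\sqrt T$ and $d(t)\ge L^{-4}$. By \eqref{partial}, both
$f$ and $f'/f$ are then $O(L^5)$ on the disk. Hence $\log|f|$ varies by $O(1)$
there, and the first assertion follows.

In \eqref{selberg}, the pole and the trivial zeros contribute
$O(x/t^2)=O(T^{-1/2})$. For a non-trivial zero, the numerator is
$\ll x^{-a/2}(1+x^{2\beta-1})$, while $|\rho-z|^2\gg L^{-8}(1+(t-\g)^2)$. Thus
\[
f(z)-P(z)\ll T^{-1/2}+L^{-5k-4}\,W(t),\qquad
W(t)=\sum_\rho\frac{1+x^{2\beta-1}}{1+(t-\g)^2}.
\]
The zeros with $|\g|>2T$ contribute $O(xL)$ to $\int_0^TW(t)\,dt$. By
\eqref{density} and $x=T^{o(1)}$, the others contribute
\[
\ll\sum_{0<\g\le2T}(1+x^{2\beta-1})
\ll TL+\log x\int_{1/2}^1x^{2\alpha-1}N(\alpha,2T)\,d\alpha\ll TL .
\]
So $W(t)\le L^4$ outside a negligible set, which gives the second assertion.
\end{proof}

\subsection{Estimation of the characteristic function}

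For $\xi\in\C^k$ let $|\xi|$ be the Euclidean norm, write
$\xi\cdot Z=\sum_j\xi_jZ_j$, and put
\[
\phi(\xi)=\av{e^{2i\Re(\xi\cdot Z)}},\qquad H=\psi/\LL^2,\qquad U=\psi/\LL^4 .
\]
Note that $L^{\e/2}\le H=o(L)$. We shall use the estimate
\begin{equation}\label{variance}
\sum_n\frac{\Lambda(n)^2}{n^{1+\delta}}=-f'(1+\delta)+O(1)
=\frac1{\delta^2}+O(1)\qquad(0<\delta\le1).
\end{equation}

\begin{lemma}\label{cf}
There is $c=c(\e)>0$ such that, for $\xi\in\C^k$ and $w\in\C$ with
$|\xi|^2,|w|^2\le H$,
\[
\phi(\xi)\ll e^{-c|\xi|^2}\qquad\text{and}\qquad
\phi(w,0,\dots,0)=e^{-|w|^2}+O(a^2).
\]
\end{lemma}

\begin{proof}
Let $Q(u)=\sum_j\xi_ju^j$ and $c_n=a\Lambda_x(n)Q(a\log n)n^{-\s}$. Then
$\phi(\xi)=\av{e^{iR}}$ with $R(t)=2\Re\sum_nc_nn^{-it}$. Take independent
angles $\theta_p$, uniform on $[0,2\pi]$, and set
\[
X_p=2\Re\sum_{m\ge1}c_{p^m}e^{im\theta_p},\qquad
b_p=2\sum_{m\ge1}|c_{p^m}|,\qquad v_p=\sum_{m\ge1}|c_{p^m}|^2,
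\]
and $X=\sum_pX_p$. We have $\EE X_p=0$, $\EE X_p^2=2v_p$, $|X_p|\le b_p$ and
$v_p\le b_p^2$. So by Taylor's theorem
\begin{equation}\label{factor}
\EE e^{iX_p}=1-v_p+O(b_pv_p)=e^{-v_p}+O(b_pv_p).
\end{equation}
Since $Q(u)\ll|\xi|e^{u/4}$ for $u\ge0$, we also have, using \eqref{variance},
\begin{equation}\label{bp}
b_p\ll\frac{|\xi|\,a\log p}{p^{1/2+a/4}},\qquad
\sum_pb_p^2\ll|\xi|^2,\qquad \sum_pb_p^3\ll a^3|\xi|^3 .
\end{equation}

We first compare $R$ with $X$. Let $K$ be the largest even integer with
$x^{8K}\le T$, so that $K\asymp H\LL$. For $m\le K$, expand $R^m$ into terms
$(r/q)^{it}$ with positive integers $r,q\le x^{2m}$. The absolute values of the
coefficients add up to at most $x^{2m}$, because
$\sum_{p\le x^2}b_p\ll|\xi|x=o(x^2)$. By unique factorization the terms with
$r=q$ add up to $\EE X^m$. For the others,
$\av{(r/q)^{it}}\ll x^{2m}/T$. Hence $\av{R^m}=\EE X^m+O(T^{-1/2})$, and
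Taylor's theorem gives
\[
\phi(\xi)-\EE e^{iX}\ll T^{-1/2}+\frac{\EE X^K}{K!}
\le T^{-1/2}+2^{-K}\,\EE\cosh(2X).
\]
By convexity $\EE e^{\pm2X_p}\le\cosh(2b_p)\le e^{2b_p^2}$, so
$\EE\cosh(2X)\le e^{O(H)}$ by \eqref{bp}. It follows that
\begin{equation}\label{product}
\phi(\xi)=\prod_p\EE e^{iX_p}+O(e^{-H}).
\end{equation}

To bound the product, keep only the primes with $1<a\log p\le2$. These satisfy
$L<p\le x$, so $b_p\ll(H/L)^{1/2}=o(1)$, and \eqref{factor} gives
$|\EE e^{iX_p}|\le e^{-v_p/2}$. Summing over these primes with Mertens'
theorem, we find
\[
\sum v_p\ge e^{-2}\sum\frac{|Q(a\log p)|^2}p
=e^{-2}\int_1^2|Q(u)|^2\,\frac{du}u+O(a|\xi|^2)\gg|\xi|^2,
\]
since the integral is a fixed positive definite form in $\xi$ and $a=o(1)$.
This proves the first assertion.

The second assertion follows from the first if $|w|>a^{-1/3}$. Otherwise take
$\xi=(w,0,\dots,0)$. Both $\EE e^{iX_p}$ and $e^{-v_p}$ have modulus at most
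$1$, so \eqref{factor} and \eqref{bp} give
\[
\prod_p\EE e^{iX_p}-\prod_pe^{-v_p}\ll\sum_pb_p^3\ll a^2 .
\]
Moreover
$\sum_pv_p=|w|^2a^2\sum_n\Lambda_x(n)^2n^{-1-a}=|w|^2(1+O(a^2))$
by \eqref{variance}, because
$\sum_{n>x}\Lambda(n)^2n^{-1-a}\ll x^{-a/2}a^{-2}\ll1$. Hence
$\prod_pe^{-v_p}=e^{-|w|^2}+O(a^2)$, and \eqref{product} completes the proof.
\end{proof}

\begin{lemma}\label{laplace}
The set of $t\in[0,T]$ with $|Z(t)|\le1/L$ is negligible. Also, uniformly for
$u>0$,
\begin{equation}\label{transform}
\av{e^{-u|Z_0|^2}}=\frac1{1+u}+O\Big(a^2+\frac1U\Big).
\end{equation}
\end{lemma}

\begin{proof}
We average the Gaussian integral
\[
e^{-u|z|^2}=\frac1{(\pi u)^m}\int_{\C^m}e^{2i\Re(\xi\cdot z)}e^{-|\xi|^2/u}\,d\xi
\qquad(z\in\C^m)
\]
and apply Lemma \ref{cf}. For $u\le U$, the region $|\xi|^2>H$ contributes at
most $2^me^{-H/(2U)}\ll L^{-3}$. Taking $m=k$, $z=Z$ and $u=U$, we get
\[
\av{e^{-U|Z|^2}}\ll U^{-k}+L^{-3}\ll L^{-3}.
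\]
This proves the first claim, since $U\le L$. Taking $m=1$, $z=Z_0$ and
$u\le U$, we get
\[
\av{e^{-u|Z_0|^2}}=\frac1{\pi u}\int_\C e^{-|w|^2-|w|^2/u}\,dw+O(a^2)
=\frac1{1+u}+O(a^2).
\]
The left-hand side is positive and decreasing in $u$, so \eqref{transform} for
$u>U$ follows from the case $u=U$.
\end{proof}

\subsection{Small values and the Proof of Theorem \ref{mean}}

The next lemma disposes of the logarithmic singularity.

\begin{lemma}\label{key}
There is a set $G\subset[0,T]$, with negligible complement, on which
\[
Z_0=af(s)\big(1+O(L^{-4})\big)\qquad\text{and}\qquad
L^{-5k}\le|Z_0|\le L^{5k}.
\]
\end{lemma}

\begin{proof}
Let $G$ consist of the $t$ outside the negligible sets of Lemmas \ref{disk}
and \ref{laplace}. For $t\in G$ we have $P(z)\ll|f(s)|+L^{-5k}$ on the disk
$|z-s|\le L^{-5}$. Cauchy's estimate for $P(s),\dots,P^{(k-1)}(s)$ now gives
\[
L^{-1}<|Z|\ll L^{5(k-1)}\big(|f(s)|+L^{-5k}\big)=L^{5k-5}|f(s)|+L^{-5}.
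\]
Therefore $L^{4-5k}\ll|f(s)|\ll L^5$. Both claims follow, since
$Z_0=a(f(s)+O(L^{-5k}))$ and $1/L\le a\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
For $y>0$ we have
\[
\log y+\g_0=\int_0^\infty\Big(\frac1{1+u}-e^{-uy}\Big)\frac{du}u .
\]
For $y=1$ this is Dirichlet's integral for $\g_0$, and Frullani's integral
gives the general case. Let $M=L^{10k+1}$. The ranges $u<1/M$ and $u>M$
contribute $O((y+1/y)/M)$. For $t\in G$ and $y=|Z_0|^2$ this is $O(1/L)$, so
Lemma \ref{key} yields
\[
2\log|af(s)|+\g_0
=\int_{1/M}^M\Big(\frac1{1+u}-e^{-u|Z_0|^2}\Big)\frac{du}u+O(1/L).
\]
Integrate this over $G$. The expression in parentheses is bounded, so its
integral over $G$ differs from its integral over $[0,T]$ by $O(T/L^3)$. By
\eqref{transform}, then,
\[
\frac1T\int_G\big(2\log|af(s)|+\g_0\big)\,dt
\ll\Big(a^2+\frac1U\Big)\log M+\frac1L\ll\err .
\]
By Lemma \ref{discard} and the bound $|\log a|\le\LL$, replacing $G$ by $[0,T]$
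changes the left-hand side by $O(1/L)$. The theorem follows.
\end{proof}

\section{The Proof of Theorem \ref{weighted}}

The deductions in this section and the next are standard, and essentially
those of \cite{Le}. Fix $t_0\in[20,21]\setminus\Gamma$, and suppose first that
$T\notin\Gamma$. Littlewood's lemma \cite[\S9.9]{T}, applied to the meromorphic
function $F$ in \eqref{right}, states that
\begin{multline*}
2\pi\sum_{\substack{t_0<\g'\le T\\ \beta'>\s}}(\beta'-\s)
-2\pi\sum_{\substack{t_0<\g\le T\\ \beta>\s}}(\beta-\s)
=\int_{t_0}^T\log|F(\s+it)|\,dt\\
+\int_\s^\infty\big(\arg F(\alpha+iT)-\arg F(\alpha+it_0)\big)\,d\alpha ,
\end{multline*}
where $\arg F$ is continued horizontally from the value $0$ at $+\infty$.

The range $\alpha\ge4$ contributes $O(1)$ by \eqref{right}. For $\alpha<4$ both
arguments are $O(L)$ by \eqref{partial}, as each zero $\omega$ contributes at
most $\pi$. So the last integral may be replaced by $O(L)$, and in this form
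the formula extends to $T\in\Gamma$ by continuity from the right. Replacing
$t_0$ by $0$ costs $O(1)$. By \eqref{density}, the sum over the zeros of $\z$
is $\ll TLe^{-\psi/8}\ll T/L$. Hence
\[
2\pi\sum_{\substack{0<\g'\le T\\ \beta'>\s}}(\beta'-\s)
=\int_0^T\log|f(\s+it)|\,dt+T\log\frac{2^\s}{\log2}+O(T/L),
\]
and it remains to insert Theorem \ref{mean}. \qed

\section{The Proof of Theorem \ref{count}}

The left-hand side of Theorem \ref{weighted} equals
$I(\s)=2\pi\int_\s^\infty N'(\alpha,T)\,d\alpha$. Put $\eta=\sqrt{\err}=o(1)$
and $\Delta=\eta(\s-\frac12)$. Since $N'(\alpha,T)$ is non-increasing in
$\alpha$,
\[
I(\s)-I(\s+\Delta)\le2\pi\Delta\,N'(\s,T)\le I(\s-\Delta)-I(\s).
\]
Moving from $\s$ to $\s\pm\Delta$ multiplies $a$ by $1\pm\eta$, and $\err$ by a
bounded factor. Theorem \ref{weighted}, with $\e/2$ in place of $\e$, therefore
applies at all three points. It shows that the two outer expressions are
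\[
\pm T\log(1\pm\eta)+O(T\Delta+T\err)=T\eta\big(1+O(\eta)\big),
\]
where we have used $a\le\eta$. Dividing by $2\pi\Delta$ completes the proof.
\qed

\end{document}
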